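\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The optimal form of Yau's inequality]{The Optimal Form of Yau's Inequality for Weighted Homogeneous Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a sharp upper bound for the geometric genus of a weighted homogeneous isolated hypersurface singularity in terms of its Milnor number and multiplicity. We also determine the best constant in Yau's inequality for this class, in every dimension and every multiplicity.
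\end{abstract}

\maketitle

\section{Introduction}

Among isolated hypersurface singularities of a given multiplicity, the cones over smooth projective hypersurfaces have the smallest Milnor number and the smallest geometric genus. This paper asks how large the genus can be once the Milnor number is also prescribed. For weighted homogeneous singularities this is an extremal problem for lattice points in a simplex.

Let $n\ge3$, and let $f\colon(\mathbb C^n,0)\to(\mathbb C,0)$ be a weighted homogeneous polynomial with an isolated critical point. Let $\mu$, $p_g$, and $v\ge2$ be the Milnor number, geometric genus, and multiplicity of $\{f=0\}$. The \textbf{Yau Geometric Conjecture} of 1995 is the inequality
\begin{equation}\label{eq:yau}
 \mu-(v-1)^n\ge n!\left(p_g-\binom vn\right),
\end{equation}
with equality exactly when $f$ is right equivalent to a homogeneous polynomial.

Xu and Yau \cite{XY93} proved it for $n=3$, Yau and Zuo \cite{YZ15} for $p_g=0$, and Fu, Yau, and Zuo \cite[Theorem~A]{FYZ26} completed the proof for all $n$. Liu, Yau, and Zhang have since extended \eqref{eq:yau} to arbitrary isolated hypersurface singularities; see \cite[Theorem~1]{LYZh26} for $n\ge4$ and the introduction of that paper for $n=3$. They also add to the right side the genera of general linear sections \cite[Theorem~2]{LYZh26}. These extra terms are $O(\mu^{1-1/n})$ by Teissier's inequalities \cite{Te77}, so the leading constant is still $n!$. On the other hand, Tomari's inequality $8p_g\le\mu-1$ for surface double points \cite{To93} shows that $n!$ need not be best possible when the multiplicity is fixed.

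Our aim is to find the optimal form of \eqref{eq:yau} for weighted homogeneous singularities, for all $n$ and $v$. For an integer $N\ge2$ and a real number $x$, put
\[
 B_N(x)=\begin{cases}x(x-1)\cdots(x-N+1)/N!,&x\ge N-1,\\ 0,&x\le N-1.\end{cases}
\]

\begin{thmletter}\label{thm:A}
Let $n\ge3$, and let $f$ be a weighted homogeneous polynomial in $n$ variables with an isolated singularity at the origin. Define the real number $m\ge v$ by $\mu=(v-1)(m-1)^{n-1}$. Then
\[
 p_g\le G_{n,v}(m):=\sum_{i=1}^{v-1}B_{n-1}\!\left(\frac{im}{v}\right).
\]
If $G_{n,v}(m)>0$, equality holds if and only if $m$ is an integer multiple of $v$ and $f$ has the same weights as $z_1^m+\cdots+z_{n-1}^m+z_n^v$.
\end{thmletter}

For each pair $(n,v)$, this bound is attained at infinitely many values of $\mu$, whereas \eqref{eq:yau} is attained at only one. We use it to find the best constant in \eqref{eq:yau}.

\begin{thmletter}\label{thm:B}
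Put
\[
 C_{3,v}=6+\frac2{v-1},\qquad
 C_{n,v}=\frac{(n-1)!\,(v-1)\,v^{n-1}}{1^{n-1}+2^{n-1}+\cdots+(v-1)^{n-1}}\quad(n\ge4).
\]
For $f$ as in Theorem~\ref{thm:A},
\[
 \mu-(v-1)^n\ge C_{n,v}\left(p_g-\binom vn\right).
\]
For no pair $(n,v)$ can $C_{n,v}$ be replaced by a larger number. If $n\ge4$, equality holds if and only if $f$ is right equivalent to a homogeneous polynomial.
\end{thmletter}

For example, $C_{4,v}=24v/(v-1)$ and $C_{n,2}=2^{n-1}(n-1)!$, and $C_{3,2}=8$ is Tomari's constant. In all cases
\begin{equation}\label{eq:gain}
 C_{n,v}>n!\left(\frac{2v}{2v-1}\right)^{n-3},
\end{equation}
so at fixed multiplicity the gain over \eqref{eq:yau} is exponential in the dimension.

For $a=(a_1,\dots,a_n)$ with positive entries, write
\[
 P_n(a)=\#\left\{x\in\mathbb Z_{>0}^n:\sum_{i=1}^n\frac{x_i}{a_i}\le1\right\}.
\]
When all $a_i>1$, also put $M(a)=1+\prod_{i=1}^n(a_i-1)^{1/n}$. Theorem~\ref{thm:A} is proved together with the following estimate for real intercepts.

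\begin{thmletter}\label{thm:C}
If $n\ge3$ and $a_1,\dots,a_n>1$ are real numbers, then
\[
 P_n(a)\le B_n(M(a)).
\]
If the right side is positive, equality holds if and only if all $a_i$ equal the same integer.
\end{thmletter}

In geometric terms, $p_g\le B_n(1+\mu^{1/n})$ for every $f$ as above, whatever its multiplicity.

\begin{remark}
Let $p_n(x)=(x-1)^n-x(x-1)\cdots(x-n+1)$. For $P_n(a)>0$, Theorem~\ref{thm:C} reads
\[
 n!P_n(a)\le\prod_{i=1}^n(a_i-1)-p_n(M(a)).
\]
The estimate of \cite{LYZu26} has $\min_i a_i$ in place of $M(a)$, and that of \cite[Theorem~B]{FYZ26} has an integer $r\le\min_i a_i$. Note that $M(a)\ge\min_ia_i$, and that $p_n$ increases on $[n-1,\infty)$ by \eqref{eq:maclaurin} below. Related extremal problems for right simplices are studied in \cite{MS18,Riesz26}.
\end{remark}

\begin{remark}
We do not prove Theorems~\ref{thm:A} and~\ref{thm:B} for arbitrary isolated singularities. The argument depends on the formulas \eqref{eq:formulas}, and hence on weighted homogeneity.
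\end{remark}

As in \cite{YZ06,FYZ26}, we slice the simplex across its shortest intercept and argue by induction. The new step is a monotonicity statement. We replace the other intercepts by their mean $M$, and then let the shortest intercept grow while $\prod(a_i-1)$ stays fixed. The sum of the bounds for the slices never decreases along this path. Stopping at $v$ gives Theorem~\ref{thm:A}, and continuing until all intercepts agree gives Theorem~\ref{thm:C}. No earlier lattice-point estimate is needed.

Section~\ref{sec:prelim} collects notation and known facts. Section~\ref{sec:lattice} contains the monotonicity argument and the proof of Theorem~\ref{thm:C}. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weights and lattice points}

The inverse weights of $f$ are numbers $a_1\ge\cdots\ge a_n>1$ such that $\sum_i\alpha_i/a_i=1$ for every monomial $z^\alpha$ of $f$. By \cite{MT80} and \cite[Theorem~1]{MO70},
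\begin{equation}\label{eq:formulas}
 p_g=P_n(a),\qquad \mu=\prod_{i=1}^n(a_i-1).
\end{equation}
By \cite[Corollary~2.2]{FYZ26},
\begin{equation}\label{eq:mult}
 v-1<a_n\le v.
\end{equation}
We use one further result.

\begin{theorem}[Yau--Zuo, {\cite[Theorem~A]{YZ15}}]\label{thm:yz}
A weighted homogeneous polynomial in $n$ variables with an isolated singularity at the origin satisfies $\mu\ge(v-1)^n$, with equality exactly when it is right equivalent to a homogeneous polynomial.
\end{theorem}

\subsection{Truncated binomial coefficients}

Fix $N\ge2$. The function $B_N$ is continuous and nondecreasing, and $B_N(x)\ge1$ exactly when $x\ge N$. For a positive integer $r$ we have $B_N(r)=\binom rN=P_N(r,\dots,r)$. Put
\begin{equation}\label{eq:D}
 D_N(x)=B_{N+1}(x+1)-B_{N+1}(x)=\min\left\{1,\frac{x+1}{N+1}\right\}B_N(x).
\end{equation}
Then $D_N$ is continuous and nondecreasing, $0\le D_N\le B_N$, and $D_N=B_N$ on $[N,\infty)$.

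Away from $N-1$ and $N$, write $\phi=B_N'$ and $\psi=D_N'$. Both vanish for $x<N-1$ and are positive for $x>N-1$. On $(N-1,\infty)$ the function $\phi$ is convex, because there $B_N$ is a polynomial in $x-N+1$ with nonnegative coefficients. Moreover, $N!\phi(x)$ is the $(N-1)$-th elementary symmetric function of $x,x-1,\dots,x-N+1$. Maclaurin's inequality therefore gives
\begin{equation}\label{eq:maclaurin}
 N!\,\phi(x)\le N\left(x-\frac{N-1}2\right)^{N-1}\qquad(x>N-1).
\end{equation}

\begin{lemma}\label{lem:scale}
If $0<t<1$ and $ta_i>1$ for all $i$, then $M(ta)\le tM(a)$.
\end{lemma}

\begin{proof}
We have $t(a_i-1)=(ta_i-1)+(1-t)$. Since the geometric mean is superadditive, $t(M(a)-1)\ge(M(ta)-1)+(1-t)$.
\end{proof}

Below, $\{y\}$ is the fractional part of $y$, and $\|y\|$ is its distance to the nearest integer.

\section{Lattice-point estimates with a fixed product}\label{sec:lattice}

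Theorem~\ref{thm:C} is false for $n=2$. The following substitute covers the triangles that occur as slices of a tetrahedron.

\begin{lemma}\label{lem:plane}
Let $a_1\ge a_2>1$ and $0<t\le1-1/a_2$, and assume $q:=ta_2>1$. Put
\[
 s=\frac{a_1}{a_2},\qquad \gamma=B_2\bigl(tM(a_1,a_2)\bigr)-P_2(ta_1,ta_2).
\]
\begin{enumerate}
\item We have $\gamma\ge\sum_{1\le l\le q-1}\{s(q-l)\}\ge0$. If $\gamma=0$, then $s=1$ and $q\in\mathbb Z$.
\item If $s\ge3/2$ and $t\ge1/2$, then $4\gamma\ge q(1-t)-2/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\[
 \theta=\{q\},\qquad \lambda=\sqrt{\frac{sq-t}{q-t}}\ge1,\qquad
 \omega=\frac{(1-t)\lambda+t}{\lambda+1}.
\]
Then $x:=tM(a_1,a_2)=t+\lambda(q-t)\ge q$ and $sq=t+\lambda^2(q-t)$. Expanding,
\[
 x(x-1)-sq(q-1)=(q-t)(\lambda-1)\bigl((1-t)\lambda+t\bigr)=(s-1)q\omega.
\]
For $1\le l\le\lfloor q\rfloor$, the $l$-th row of the triangle contains $\lfloor s(q-l)\rfloor$ points. Also $2\sum_{l=1}^{\lfloor q\rfloor}(q-l)=q(q-1)+\theta(1-\theta)$. Separating the fractional part in the last row, we obtain
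\begin{equation}\label{eq:gamma}
 2\gamma=(s-1)q\omega-\varepsilon+2\sum_{1\le l\le q-1}\{s(q-l)\},
 \qquad \varepsilon:=s\theta(1-\theta)-2\{s\theta\}.
\end{equation}
If $s\theta<1$, then $\varepsilon=-s\theta(1+\theta)\le0$, and (1) follows.

Suppose $s\theta\ge1$, so that $s>1$. We claim that
\begin{equation}\label{eq:kappa}
 \varepsilon\le(s-1)\kappa\quad\text{and}\quad q\omega>\kappa,
 \qquad\text{where }\kappa=\max\{1/2,\,1/s\}.
\end{equation}
The hypothesis on $t$ says $t\le q/(q+1)$. Hence $q/(q-t)\le2$, and
\[
 \lambda^2=1+(s-1)\frac q{q-t}\le2s-1\le s^2.
\]
Using first $t\le q/(q+1)$ and then $\lambda\le s$, we get
\[
 q\omega\ge\frac q{q+1}\cdot\frac{\lambda+q}{\lambda+1}
 \ge\frac q{q+1}\cdot\frac{s+q}{s+1}>\frac12.
\]
If $s\ge2$, then $\varepsilon\le s/4\le(s-1)/2$, and \eqref{eq:kappa} holds. If $s<2$, then $\theta\ge1/s>1/2$, so $\varepsilon\le s\theta(1-\theta)\le(s-1)/s$. In this case $q\ge1+1/s$, and the last display gives
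\[
 q\omega\ge\frac{s^2+s+1}{s(2s+1)}>\frac1s.
\]
This proves \eqref{eq:kappa}. Together with \eqref{eq:gamma}, it gives (1) with $\gamma>0$.

Under the hypotheses of (2), we have $\varepsilon\le\frac23(s-1)$ in all cases, and $\omega\ge1-t$. Thus $2\gamma\ge(s-1)\bigl(q(1-t)-\frac23\bigr)$. Since $s-1\ge\frac12$ and $\gamma\ge0$, assertion (2) follows.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $N\ge2$, $h\ge1$, and $x>N-1$. Assume $x-jh\notin\{N-1,N\}$ for all integers $j\ge0$. Then
\[
 E(x):=Nh\sum_{j\ge0}\psi(x-jh)-(x+h-1)\max\{\phi(x),\psi(x)\}>0.
\]
If $N=2$ and $x-h>1$, then $E(x)\ge E(x-h)+h/2$.
\end{lemma}

\begin{proof}
We use induction on the number of nonzero terms in the sum. Suppose first that $x-h<N-1$, so the sum is $\psi(x)$. Then
\[
 x+h-1<N-2+2h\le Nh,
\]
which suffices unless $\phi(x)>\psi(x)$. That can only happen for $x<N$. There \eqref{eq:D} gives $\psi(x)\ge\frac{x+1}{N+1}\phi(x)$, and $E(x)>0$ follows from
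\[
 Nh(x+1)-(N+1)(x+h-1)=(N-x)+(h-1)(Nx-1)>0.
\]

Now let $x-h>N-1$. Then $x>N$ and $\psi(x)=\phi(x)$, so
\begin{equation}\label{eq:step}
 E(x)-E(x-h)\ge(N-1)h\phi(x)-(x-1)\bigl(\phi(x)-\phi(x-h)\bigr).
\end{equation}
Put $g(x)=B_N(x)-B_N(x-1)=\binom{x-1}{N-1}$. Since $\phi$ is convex and $h\ge1$,
\[
 \phi(x)-\phi(x-h)\le h\bigl(\phi(x)-\phi(x-1)\bigr)=hg'(x).
\]
Differentiating $NB_N(x)=xg(x)$ gives $N\phi=g+xg'$. Furthermore,
\[
 \frac{g'(x)}{g(x)}=\sum_{i=1}^{N-1}\frac1{x-i}\le\frac{N-1}{x-N+1}.
\]
Hence $N(N-1)\phi(x)\ge(Nx-N+1)g'(x)$. The right side of \eqref{eq:step} is therefore at least $hg'(x)/N$. This number is positive, and it equals $h/2$ when $N=2$.
\end{proof}

Fix $N\ge2$ and a real number $\mu>0$, and put $d=1+\mu^{1/(N+1)}$. For $1<c\le d$, define
\begin{equation}\label{eq:F}
 m_c=1+\left(\frac\mu{c-1}\right)^{1/N},\qquad
 x_k=m_c\left(1-\frac kc\right),\qquad
 F(c)=\sum_{k\ge1}D_N(x_k).
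\end{equation}
Thus $(c-1)(m_c-1)^N=\mu$ and $m_c\ge d\ge c$.

\begin{lemma}\label{lem:mono}
The function $F$ is nondecreasing on $(1,d]$, and $F(d)=B_{N+1}(d)$. If $1<b<c\le d$ and $F(c)>0$, then $F(b)<F(c)$.
\end{lemma}

\begin{proof}
At $c=d$ we have $x_k=d-k$, and the sum telescopes by \eqref{eq:D}.

Only the indices $k<d$ contribute to $F$, and each $x_k$ is a nonconstant real-analytic function of $c\in(1,\infty)$. So $F$ is continuous, and a compact interval contains only finitely many $c$ at which some $x_k$ equals $N-1$ or $N$. Let $c$ be any other point, and put $h=m_c/c\ge1$. Then $x_k=m_c-kh$. From $dm_c/dc=-(m_c-1)/(N(c-1))$ we find
\begin{align*}
 Nc\,\frac{dx_k}{dc}&=Nkh-\frac{c(m_c-1)}{m_c(c-1)}\,x_k
 =Nkh-\frac{x_1+h-1}{x_1}\,x_k\\
 &\ge Nkh-(x_k+h-1),
\end{align*}
because $x_k\le x_1$ and $x_1>0$. Since $\sum_kk\psi(x_k)=\sum_k\sum_{j\ge0}\psi(x_k-jh)$, it follows that
\begin{equation}\label{eq:derivative}
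 Nc\,F'(c)\ge\sum_{k\ge1}\psi(x_k)\bigl(Nkh-(x_k+h-1)\bigr)
 \ge\sum_{k:\,x_k>N-1}E(x_k).
\end{equation}
By Lemma~\ref{lem:sum}, $F'(c)\ge0$, with strict inequality whenever $F(c)>0$. Both monotonicity assertions follow.
\end{proof}

\begin{theorem}[Theorem~\ref{thm:C}, refined]\label{thm:lattice}
Let $n=N+1\ge3$ and $a_1\ge\cdots\ge a_n>1$. Define $F$ by \eqref{eq:F} with $\mu=\prod_i(a_i-1)$. For every $c$ with $a_n\le c\le M(a)$,
\[
 P_n(a)\le F(c)\le B_n(M(a)).
\]
If $P_n(a)=F(c)>0$, then $a_1=\cdots=a_N=m_c$, $a_n=c$, and $m_c(1-1/c)\in\mathbb Z$.
\end{theorem}

Here $d=M(a)$ and $m_d=d$. So the case $c=d$ is Theorem~\ref{thm:C}, the converse of its equality statement being $P_n(r,\dots,r)=\binom rn$.

\begin{proof}
We argue by induction on $n$. Put $b=a_n$, $a'=(a_1,\dots,a_N)$, and $t_k=1-k/b$. Then $M(a')=m_b$, and fixing the last coordinate gives
\[
 P_n(a)=\sum_{1\le k<b}P_N(t_ka').
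\]
We claim that
\begin{equation}\label{eq:slice}
 P_N(t_ka')\le D_N(t_km_b),
\end{equation}
and that equality with a positive value forces $a_1=\cdots=a_N=m_b$ and $t_km_b\in\mathbb Z$.

There is nothing to prove if the slice is empty. Otherwise $t_ka_i>1$ for all $i\le N$, and
\[
 1\le P_N(t_ka')\le B_N(t_km_b),
\]
with the stated condition for equality on the right. For $N=2$ this is Lemma~\ref{lem:plane}(1), which applies because $t_k\le1-1/b\le1-1/a_2$. For $N\ge3$ it follows from Theorem~\ref{thm:C} in dimension $N$ and Lemma~\ref{lem:scale}. In particular $t_km_b\ge N$, so $B_N(t_km_b)=D_N(t_km_b)$. This proves the claim.

Summing \eqref{eq:slice} and applying Lemma~\ref{lem:mono}, we obtain
\[
 P_n(a)\le F(b)\le F(c)\le F(d)=B_n(M(a)).
\]
If $P_n(a)=F(c)>0$, then $b=c$ by Lemma~\ref{lem:mono}, and \eqref{eq:slice} is an equality for every $k$. The term with $k=1$ is the largest, hence positive, and the claim gives the remaining assertions.
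\end{proof}

\section{Proof of the optimal inequalities}\label{sec:proofs}

Throughout this section $a_1\ge\cdots\ge a_n$ are the inverse weights of $f$, and $N=n-1$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By \eqref{eq:formulas}, \eqref{eq:mult}, and Theorem~\ref{thm:yz}, we have $a_n\le v\le M(a)$. We may therefore take $c=v$ in Theorem~\ref{thm:lattice}. Since $m_v=m$,
\[
 p_g\le F(v)=\sum_{i=1}^{v-1}D_N\!\left(\frac{im}v\right)\le G_{n,v}(m).
\]
Suppose $p_g=G_{n,v}(m)>0$. Then $a=(m,\dots,m,v)$ and $m(v-1)/v\in\mathbb Z$. As the singularity is isolated and $n\ge3$, the variable $z_n$ does not divide $f$. So $f$ contains a monomial in $z_1,\dots,z_N$ alone, and its degree is $m$. Thus $m$ is an integer, and $v$ divides it.

Conversely, let $a=(m,\dots,m,v)$ with $v\mid m$. The slice with last coordinate $v-i$ contains exactly $\binom{im/v}N$ points, so equality holds.
\end{proof}

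\begin{proof}[Proof of Theorem~\ref{thm:B}]
If $m=v$, then $f$ is right equivalent to a homogeneous polynomial by Theorem~\ref{thm:yz}, and both sides vanish. Assume from now on that $m>v$; then $f$ is not right equivalent to a homogeneous polynomial. Note that $G_{n,v}(v)=\sum_{i<v}\binom iN=\binom vn$.

\medskip
\noindent\textbf{(1) The case $n\ge4$.}
Let $0<t<1$ and $y>1$, with $ty\ne N-1$. Then
\[
 N!\,\frac d{dy}B_N(ty)<Nt^N(y-1)^{N-1}.
\]
Indeed, the left side vanishes if $ty<N-1$. Otherwise it is at most $Nt(ty-1)^{N-1}$, by \eqref{eq:maclaurin} and $N\ge3$. Integrate from $v$ to $m$ and sum over $t=i/v$. With Theorem~\ref{thm:A}, this gives
\begin{align*}
 p_g-\binom vn&\le G_{n,v}(m)-G_{n,v}(v)\\
 &<\frac{(m-1)^N-(v-1)^N}{N!}\sum_{i=1}^{v-1}\left(\frac iv\right)^N
 =\frac{\mu-(v-1)^n}{C_{n,v}}.
\end{align*}
For $z_1^m+\cdots+z_N^m+z_n^v$ with $v\mid m$, we have $p_g=G_{n,v}(m)$, and $\mu/p_g\to C_{n,v}$ as $m\to\infty$. So the constant is optimal.

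\medskip
\noindent\textbf{(2) First reductions for $n=3$.}
Here $G_{3,v}(m)=(v-1)m\bigl((2v-1)m-3v\bigr)/(12v)$, and a direct computation gives
\[
 G_{3,v}(m)-\binom v3-\frac{\mu-(v-1)^3}{C_{3,v}}
 =\frac{(v-1)(v-2)(m-v)(2v-m)}{12v(3v-2)}=:\delta.
\]
Put $\Gamma=G_{3,v}(m)-p_g\ge0$. We must show that $\Gamma\ge\delta$. For $z_1^{2v}+z_2^{2v}+z_3^v$ we have $\Gamma=\delta=0$ and $p_g>\binom v3$, so $C_{3,v}$ cannot be increased.

If $m\ge2v$, then $\delta\le0$ and we are done. Let $v<m<2v$. Then $\Gamma>0$ by Theorem~\ref{thm:A}, and $(m-v)(2v-m)\le v^2/4$. Hence the integer
\[
 (v-1)\bigl(\mu-(v-1)^3\bigr)-(6v-4)\left(p_g-\binom v3\right)=(6v-4)(\Gamma-\delta)
\]
is greater than $-v(v-1)(v-2)/24$. For $v\le4$ it is therefore nonnegative.

It remains to treat $v\ge5$. Put
\[
 b=a_3,\qquad \eta=\frac mv\in(1,2),\qquad h(c)=\frac{m_c}c,\qquad h_0=h(b),\qquad W=\frac{v(v-2)}{36}.
\]
Then $\delta\le W(\eta-1)(2-\eta)$, so
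\begin{equation}\label{eq:delta}
 \delta\le W\min\{\|\eta\|,\,1/4\}.
\end{equation}
Also $\Gamma\ge\bigl(F(v)-F(b)\bigr)+\bigl(F(b)-p_g\bigr)$, where both differences are nonnegative. We estimate them separately.

\medskip
\noindent\textbf{(3) The gain from moving the shortest intercept.}
Let $b\le c\le v$. By \eqref{eq:mult}, $c>v-1\ge4$, so $x_k=h(c)(c-k)>1$ for $k\le v-2$. Outside finitely many $c$, Lemma~\ref{lem:sum} gives $E(x_k)\ge(v-2-k)h(c)/2$ for these $k$. By \eqref{eq:derivative},
\[
 F'(c)\ge\frac{(v-2)(v-3)}{8c}\,h(c).
\]
On the other hand,
\[
 0<-\frac{h'(c)}{h(c)}=\frac1c+\frac{m_c-1}{2m_c(c-1)}\le\frac5{3c}.
\]
Since $\frac3{40}(v-2)(v-3)\ge W$ for $v\ge5$, we get $F'(c)\ge-Wh'(c)$. Integration yields
\begin{equation}\label{eq:move}
 F(v)-F(b)\ge W(h_0-\eta)\ge0.
\end{equation}
If $h_0\ge2$, then $h_0-\eta\ge\|\eta\|$, and \eqref{eq:delta} finishes the proof. So assume $h_0<2$.

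\medskip
\noindent\textbf{(4) The gain inside the slices.}
For $1\le k\le v-3$, put $t_k=1-k/b$ and $q_k=t_ka_2$. Then
\[
 t_km_b\ge q_k\ge b-k>v-1-k\ge2,
\]
so $D_2(t_km_b)=B_2(t_km_b)$. Let $\gamma_k$ be the number $\gamma$ of Lemma~\ref{lem:plane} for $t=t_k$. By \eqref{eq:slice},
\[
 F(b)-p_g\ge\sum_{k=1}^{v-3}\gamma_k.
\]
Put $s=a_1/a_2$ and $\sigma=a_1/b$.

\smallskip
\noindent\textbf{(4.1) The case $s\ge3/2$.}
Let $u=v-1\ge4$, so that $W=(u^2-1)/36$. For $k\le u/2$ we have $k\le v-3$, $t_k\ge1/2$, and $q_k(1-t_k)\ge k(1-k/u)$. Lemma~\ref{lem:plane}(2) gives
\[
 4\Gamma\ge\sum_{1\le k\le u/2}\left(k-\frac{k^2}u-\frac23\right)
 =\begin{cases}3W-(u-1)/3,&u\text{ odd},\\ 3W-5u/24,&u\text{ even}.\end{cases}
\]
For $u\ge4$ the right side is at least $W$. Hence $\Gamma\ge\delta$ by \eqref{eq:delta}.

\smallskip
\noindent\textbf{(4.2) The case $s<3/2$.}
Let $T$ be the set of pairs of positive integers $(k,l)$ with $k+l\le v-2$. Such pairs satisfy $l\le q_k-1$, so Lemma~\ref{lem:plane}(1) gives
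\[
 F(b)-p_g\ge\sum_{(k,l)\in T}\{a_1-k\sigma-ls\}.
\]
In either coordinate direction, $T$ contains $\lfloor(v-3)^2/4\rfloor$ disjoint pairs of adjacent points. This number is at least $\frac73W$: for $v=5$ this reads $1\ge\frac{35}{36}$, and for $v\ge6$ it follows from $(v-2)(v-4)/4\ge\frac73W$. Since $\{y\}+\{y-w\}\ge\|w\|$ for all real $y$ and $w$, and $\|s\|=s-1$, we obtain
\begin{equation}\label{eq:floors}
 F(b)-p_g\ge\frac73W\max\{\|\sigma\|,\,s-1\}\ge W\left(\|\sigma\|+\frac43(s-1)\right).
\end{equation}
Next, $m_b\le a_1$ and $a_2\ge4$ imply
\[
 1\le\frac\sigma{h_0}=\frac{a_1}{m_b}\le\frac{a_1-1}{m_b-1}
 =\sqrt{1+\frac{(s-1)a_2}{a_2-1}}\le1+\frac23(s-1).
\]
As $h_0<2$, this gives $0\le\sigma-h_0\le\frac43(s-1)$. Adding \eqref{eq:move} and \eqref{eq:floors}, we conclude that
\[
 \Gamma\ge W\bigl(\|\sigma\|+(\sigma-h_0)+(h_0-\eta)\bigr)\ge W\|\eta\|\ge\delta.\qedhere
\]
\end{proof}

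\begin{remark}
The estimate \eqref{eq:gain} is clear for $n=3$. For $n\ge4$, convexity gives
\[
 \sum_{i=1}^{v-1}i^{n-1}\le\int_{1/2}^{v-1/2}y^{n-1}\,dy<\frac{(v-1/2)^n}n,
\]
and \eqref{eq:gain} follows from $(v-1)v^2>(v-1/2)^3$. Since $C_{n,v}>n!$, Theorems~\ref{thm:B} and~\ref{thm:yz} imply the Yau Geometric Conjecture for all $n\ge3$, including its equality case.
\end{remark}

\begin{thebibliography}{99}

\bibitem{FYZ26}
S. Fu, S. S.-T. Yau, and H. Zuo, \emph{The Yau Geometric Conjecture for isolated hypersurface singularities}, arXiv preprint, October 2026.

\bibitem{LYZh26}
Z. Liu, S. S.-T. Yau, and M. Zhang, \emph{The generalized Yau geometric conjecture in higher dimensions}, arXiv:2612.21717.

\bibitem{LYZu26}
Z. Liu, S. S.-T. Yau, and Hao Zuo, \emph{Yau's number-theoretic conjecture and sharp spectral bounds for quantum harmonic oscillators}, arXiv:2610.17704.

\bibitem{MS18}
N. F. Marshall and S. Steinerberger, \emph{Triangles capturing many lattice points}, Mathematika \textbf{64} (2018), 551--582.

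\bibitem{MT80}
M. Merle and B. Teissier, \emph{Conditions d'adjonction, d'apr\`es Du Val}, S\'eminaire sur les singularit\'es des surfaces, Lecture Notes in Math. 777, Springer, 1980, 229--245.

\bibitem{MO70}
J. Milnor and P. Orlik, \emph{Isolated singularities defined by weighted homogeneous polynomials}, Topology \textbf{9} (1970), 385--393.

\bibitem{Te77}
B. Teissier, \emph{Sur une in\'egalit\'e \`a la Minkowski pour les multiplicit\'es}, Ann. of Math. \textbf{106} (1977), 38--44.

\bibitem{To93}
M. Tomari, \emph{The inequality $8p_g<\mu$ for hypersurface two-dimensional isolated double points}, Math. Nachr. \textbf{164} (1993), 37--48.

\bibitem{XY93}
Y.-J. Xu and S. S.-T. Yau, \emph{Durfee conjecture and coordinate free characterization of homogeneous singularities}, J. Differential Geom. \textbf{37} (1993), 375--396.

\bibitem{YZ06}
S. S.-T. Yau and L. Zhang, \emph{An upper estimate of integral points in real simplices with an application to singularity theory}, Math. Res. Lett. \textbf{13} (2006), 911--921.

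\bibitem{YZ15}
S. S.-T. Yau and H. Zuo, \emph{Complete characterization of isolated homogeneous hypersurface singularities}, Pacific J. Math. \textbf{273} (2015), 213--224.

\bibitem{Riesz26}
\emph{Extremal Riesz means and stability for lattice points in simplices}, arXiv:2612.13339.

\end{thebibliography}

\end{document}
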